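\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rd}{rd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Filtration-equivalence and one Mathias real]
{Filtration-equivalence, Whitehead groups\\ and one Mathias real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah and Str\"ungmann proved it consistent with $ZFC+GCH$ that a
Whitehead group and a non-Whitehead group, both $\aleph_1$-separable
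and of cardinality $\aleph_1$, are filtration-equivalent. We give a
short proof. Such a pair appears when a single Mathias real is added
to any model of $GCH$ in which a suitable ladder system has
$\aleph_0$-uniformization.
\end{abstract}

\maketitle

\section*{Introduction}

An abelian group is \emph{$\aleph_1$-separable} if each of its
countable subgroups lies in a free direct summand. One way to compare
two such groups $A$ and $B$ of cardinality $\aleph_1$ is through their
filtrations, that is, continuous increasing chains of countable
subgroups which exhaust the group. The groups are
\emph{filtration-equivalent} if there are filtrations
$\langle A_\alpha:\alpha<\omega_1\rangle$ and
$\langle B_\alpha:\alpha<\omega_1\rangle$ and, for each $\alpha$, an
isomorphism $A_\alpha\to B_\alpha$ carrying $A_\mu$ onto $B_\mu$ for
every $\mu\le\alpha$. Under $MA+\neg CH$ this forces $A\cong B$, but in
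general it does not; see \cite{EkMe}.

A group $G$ is a \emph{Whitehead group} if $\Ext(G,\Z)=0$. Eklof and
Mekler \cite{EkMe} asked whether one of two filtration-equivalent
$\aleph_1$-separable groups of cardinality $\aleph_1$ can be a Whitehead
group while the other is not. Shelah and Str\"ungmann \cite{ShSt} showed
that this is consistent with $GCH$. They add two ladder systems and a
coloring generically, and make the first group Whitehead by the
uniformization forcing of \cite{Sh1}, an iteration of length $\omega_2$.
The difficulty is to show that the second group does not become
Whitehead too. For this they go inside the iteration, using a chain of
elementary submodels and finite trees of conditions as in \cite{Sh2}.

The proof given here needs no analysis of an iteration. From \cite{Sh1}
we take only the statement, quoted in \cite{ShSt} as well, that a given
ladder system can have $\aleph_0$-uniformization under $GCH$
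(Theorem~\ref{shelah}). In such a model \emph{all} the groups we consider
are Whitehead groups (Remark~\ref{before}). We separate them afterwards
by adding one Mathias real $r$. A bounded color in the extension can be
read off from $r$ by means of a finite table, and the tables can be
uniformized in the ground model. This keeps the first group Whitehead.
On the other hand, $r$ dominates the ground model, and this lets us
guess every homomorphism along some ladder up to finitely many
possibilities at each step. A group whose relations annihilate these
possibilities is not a Whitehead group.

The groups are those of \cite{ShSt}. So are the ideas of proving
filtration-equivalence by making the ladders disjoint and of choosing
coefficients by linear algebra. Ladders whose steps are linear
combinations occur earlier in \cite{ShVa}. The passage from
uniformization to Whitehead groups is standard
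\cite[Chapter XIII]{EkMe}, and bounded colorings are studied in
\cite{EMS}. The forcing and Lemma~\ref{pure} are due to Mathias
\cite{Ma}, and the tables are a form of the familiar continuous reading
of names. What appears to be new is the use of this forcing in
Propositions~\ref{keep} and~\ref{guess}.

Groups are abelian, and ``almost all'' means ``all but finitely many''.
Basic facts about forcing are taken from \cite{Je}.

\section{The Construction}

Fix a stationary and co-stationary set $S\subseteq\omega_1$ of non-zero
multiples of $\omega^2$. By a \emph{block} we mean a set
$\{\omega\gamma+1+l:l<\omega\}$ with $\gamma<\omega_1$.

\begin{definition}
A \emph{ladder} on $\delta\in S$ is a strictly increasing sequence
$\nu_\delta$ of successor ordinals, of length $\omega$ and with supremum
$\delta$. It is \emph{special} if it meets each block in a finite set,
and \emph{simple} if it meets each block at most once. The
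\emph{$\omega$-range} $\rd(\nu_\delta)$ of a special ladder is the
increasing sequence of the suprema of the blocks which it meets. These
terms apply to a \emph{ladder system}
$\bar\nu=\langle\nu_\delta:\delta\in S\rangle$ coordinatewise.
\end{definition}

For the rest of the paper fix a ladder system $\bar\eta$ in which every
$\eta_\delta(n)$ is the least element of a block. One exists because
each $\delta\in S$ equals $\omega\gamma$ for a limit ordinal $\gamma$.
Clearly $\bar\eta$ is simple.

Let $X=\bigoplus_{\beta<\omega_1}\Z x_\beta$. A \emph{vector system} is
a family $\bar b=\langle b_{\delta,n}:\delta\in S,\ n<\omega\rangle$ of
elements of $X$ of the form
\[
b_{\delta,n}=\sum_{l<t^\delta_n}a^{\delta,n}_l\,x_{\eta_\delta(n)+l},
\qquad 0<t^\delta_n<\omega,\quad
\gcd(a^{\delta,n}_l:l<t^\delta_n)=1 .
\]
In the $\Q$-vector space with basis $x_\beta$ $(\beta<\omega_1)$,
$y_\delta$ $(\delta\in S)$, define $z_{\delta,0}=y_\delta$ and
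\begin{equation}\label{rel}
n!\,z_{\delta,n+1}=z_{\delta,n}+b_{\delta,n}.
\end{equation}
For $\alpha\le\omega_1$ let $G^\alpha_{\bar b}$ be the subgroup
generated by the $x_\beta$ with $\beta<\omega\alpha$ and the
$z_{\delta,n}$ with $\delta\in S\cap\omega\alpha$, $n<\omega$. The group
$G_{\bar b}=G_{\bar b}^{\omega_1}$ has cardinality $\aleph_1$, and
$\langle G^\alpha_{\bar b}:\alpha<\omega_1\rangle$ is a filtration of it.

\begin{example}\label{ex}
These are groups of the kind studied in \cite{ShSt}.
\begin{enumerate}
\item If $b_{\delta,n}=x_{\eta_\delta(n)}$ for all $\delta$ and $n$, we
write $G_{\bar\eta}$ for $G_{\bar b}$. This is the group attached to the
simple ladder system $\bar\eta$.
\item Given any $\bar b$, let $\nu_\delta$ enumerate
$\{\eta_\delta(n)+l:n<\omega,\ l<t^\delta_n\}$ in increasing order. Then
$\bar\nu$ is a special ladder system and $\rd(\bar\nu)=\rd(\bar\eta)$.
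The group $G_{\bar b}$ is the one denoted $G_{\bar\nu}$ in \cite{ShSt},
with coefficients $a^{\delta,n}_l$ and $\psi(n)=n!$.
\end{enumerate}
\end{example}

We first observe that an initial segment of each ladder may be ignored.

\begin{lemma}\label{tails}
Let $\alpha\le\omega_1$, and let $m_\delta<\omega$ for
$\delta\in S\cap\omega\alpha$. Then $G^\alpha_{\bar b}$ is presented by
the generators $x_\beta$ $(\beta<\omega\alpha)$ and $z_{\delta,n}$
$(\delta\in S\cap\omega\alpha,\ n\ge m_\delta)$, subject to the
relations \eqref{rel} for these $\delta$ and $n$.
\end{lemma}

\begin{proof}
The omitted $z_{\delta,n}$ are recovered by reading \eqref{rel}
downwards. Using the listed relations, any integer combination of the
listed generators can be rewritten so that at most one $z_{\delta,n}$
occurs for each $\delta$. Modulo the $\Q$-span of $X$, the element
$z_{\delta,n}$ is a non-zero multiple of $y_\delta$. So the rewritten
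combination vanishes only if all its coefficients do.
\end{proof}

\begin{proposition}\label{equiv}
For every vector system $\bar b$, the group $G_{\bar b}$ is
$\aleph_1$-separable and filtration-equivalent to $G_{\bar\eta}$.
\end{proposition}

\begin{proof}
Fix $\alpha<\omega_1$ and list $S\cap\omega\alpha$ in order type at most
$\omega$. Ladders on different ordinals have finite intersection, so we
can choose $m_\delta$ such that $\{\eta_\delta(n):n\ge m_\delta\}$ misses
the ladders of all ordinals listed before $\delta$. Then the ordinals
$\eta_\delta(n)$ with $\delta\in S\cap\omega\alpha$ and $n\ge m_\delta$
lie in pairwise different blocks.

Since the coefficients of $b_{\delta,n}$ are coprime, some automorphism
of $\bigoplus_{l<t^\delta_n}\Z x_{\eta_\delta(n)+l}$ takes
$x_{\eta_\delta(n)}$ to $b_{\delta,n}$. Apply these automorphisms
simultaneously for $n\ge m_\delta$, fix the other $x_\beta$, and send
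$z_{\delta,n}$ $(n\ge m_\delta)$ to its namesake in $G_{\bar b}$. This
turns the presentation of $G^\alpha_{\bar\eta}$ given by
Lemma~\ref{tails} into that of $G^\alpha_{\bar b}$, so it defines an
isomorphism. Let $\mu\le\alpha$. Each block lies entirely below or
entirely above $\omega\mu$, so by Lemma~\ref{tails} the isomorphism maps
$G^\mu_{\bar\eta}$ onto $G^\mu_{\bar b}$. This proves
filtration-equivalence.

In the same presentation of $G^\alpha_{\bar\eta}$, each relation
expresses a generator $x_{\eta_\delta(n)}$, which occurs in no other
relation, in terms of $z_{\delta,n}$ and $z_{\delta,n+1}$. Eliminating
these generators shows that $G^\alpha_{\bar\eta}$ is free. Hence so is
$G^\alpha_{\bar b}$.

It remains to show that $G^\alpha_{\bar b}$ is a summand of $G_{\bar b}$
when $\alpha$ is a successor. In this case $\omega\alpha\notin S$.
Present $G_{\bar b}$ by Lemma~\ref{tails}, now with $m_\delta=0$ for
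$\delta<\omega\alpha$ and with $\eta_\delta(m_\delta)>\omega\alpha$ for
$\delta>\omega\alpha$. Fix the generators $x_\beta$, $z_{\delta,n}$ with
$\beta,\delta<\omega\alpha$, and send the other listed generators to
$0$. No listed relation involves generators of both kinds, so we obtain
a projection onto $G^\alpha_{\bar b}$.
\end{proof}

\begin{lemma}\label{crit}
$G_{\bar b}$ is a Whitehead group if and only if for every family of
integers $e_{\delta,n}$ there are a homomorphism $h:X\to\Z$ and integers
$u_{\delta,n}$ such that, for every $\delta\in S$,
\begin{equation}\label{eq}
n!\,u_{\delta,n+1}=u_{\delta,n}+h(b_{\delta,n})+e_{\delta,n}
\quad\text{for almost all }n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{tails} we have $G_{\bar b}=P/K$, where $P$ is free on
symbols $x_\beta$, $z_{\delta,n}$ and $K$ is generated by the elements
$n!\,z_{\delta,n+1}-z_{\delta,n}-b_{\delta,n}$. These elements are
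independent, as one sees by looking at the largest $n$ occurring for a
given $\delta$. Now $\Ext(G_{\bar b},\Z)=0$ means that every
homomorphism $K\to\Z$ extends to $P$. This is the stated condition with
``all $n$'' in place of ``almost all $n$''. The two versions are
equivalent, since the first few $u_{\delta,n}$ can be redefined by
downward recursion.
\end{proof}

\section{The Consistency Result}

We isolate two properties of $\bar\eta$, one for each of the two groups.

\begin{definition}
A \emph{coloring} is a family of functions $c_\delta:\omega\to\omega$
$(\delta\in S)$. A function $f:\omega_1\to\omega$ \emph{uniformizes} it
if, for every $\delta\in S$, we have $f(\eta_\delta(n))=c_\delta(n)$ for
almost all $n$. We say that $\bar\eta$ has
\begin{enumerate}
\item \emph{$\aleph_0$-uniformization} if every coloring can be
uniformized (the colors may then be taken from any countable set);
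\item \emph{$n!$-uniformization} if every coloring with
$c_\delta(n)<n!$ for all $\delta,n$ can be uniformized;
\item \emph{finite guessing} if there are finite sets
$\F_{\delta,n}\subseteq\Z^\omega$ such that for every sequence
$\langle h_\xi:\xi<\omega_1\rangle$ in $\Z^\omega$ there is
$\delta\in S$ with $h_{\eta_\delta(n)}\in\F_{\delta,n}$ for almost
all~$n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{yes}
If $\bar\eta$ has $n!$-uniformization, then $G_{\bar\eta}$ is a
Whitehead group.
\end{lemma}

\begin{proof}
Given integers $e_{\delta,n}$, put $u_{\delta,0}=0$ and choose
$u_{\delta,n+1}$ recursively so that
\[
c_\delta(n):=n!\,u_{\delta,n+1}-u_{\delta,n}-e_{\delta,n}
\in\{0,\dots,n!-1\}.
\]
If $f$ uniformizes this coloring, then \eqref{eq} holds with
$h(x_\beta)=f(\beta)$.
\end{proof}

\begin{lemma}\label{no}
If $\bar\eta$ has finite guessing, then there is a vector system
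$\bar b$ for which $G_{\bar b}$ is not a Whitehead group.
\end{lemma}

\begin{proof}
Let $t^\delta_n=|\F_{\delta,n}|+1$. The linear system
\[
\sum_{l<t^\delta_n}a^{\delta,n}_l\,v(l)=0\qquad(v\in\F_{\delta,n})
\]
has more unknowns than equations, so it has a solution in integers
$a^{\delta,n}_l$ with greatest common divisor $1$. This defines
$\bar b$.

Suppose that $h$ and $u_{\delta,n}$ satisfy \eqref{eq} with all
$e_{\delta,n}=1$. Apply finite guessing to $h_\xi(l)=h(x_{\xi+l})$. We
obtain $\delta\in S$ with $h(b_{\delta,n})=0$ for almost all $n$. So
there is $m\ge3$ such that
\[
n!\,u_{\delta,n+1}=u_{\delta,n}+1\qquad(n\ge m).
\]
For $n\ge m$ it follows that $u_{\delta,n}\ne0$, and hence that
$|u_{\delta,n+1}|\le2|u_{\delta,n}|/n!<|u_{\delta,n}|$. This is an
infinite descending sequence of natural numbers, which is impossible.
\end{proof}

It remains to obtain both hypotheses at once. We start from the
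classical theorem by which Shelah showed that $GCH$ does not settle the
Whitehead problem.

\begin{theorem}[{\cite[Theorems 1.1 and 2.1]{Sh1}}]\label{shelah}
Assume $GCH$, and let a ladder system on a stationary and co-stationary
subset of $\omega_1$ be given. Then there is a forcing extension,
preserving cardinals and stationary subsets of $\omega_1$, in which
$GCH$ holds and the ladder system has $\aleph_0$-uniformization.
\end{theorem}

From now on $V$ is any model of $GCH$ in which $S$ is stationary and
$\bar\eta$ has $\aleph_0$-uniformization.

\begin{remark}\label{before}
In $V$ every $G_{\bar b}$ is a Whitehead group. Indeed, after
uniformizing the colors
$(\langle a^{\delta,n}_l:l<t^\delta_n\rangle,e_{\delta,n})$ we can define
$h$ block by block so that, for each $\delta$,
$h(b_{\delta,n})=-e_{\delta,n}$ for almost all $n$. Then \eqref{eq}
holds with $u_{\delta,n}=0$. See \cite{PoSh} for much more general
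results of this kind.
\end{remark}

By $CH$ there is a selective (Ramsey) ultrafilter $U$ on $\omega$ in $V$
\cite[Theorem 7.8 and Lemma 9.2]{Je}. Thus $U$ is non-principal, and
every sequence $\langle A_m:m<\omega\rangle$ in $U$ has a
\emph{diagonalization}: a set $A\in U$ such that
\[
A\setminus(m+1)\subseteq A_m\quad\text{for all }m\in A.
\]
The \emph{Mathias forcing} $\M$ relative to $U$ consists of the pairs
$(s,A)$, where $A\in U$ and the \emph{stem} $s$ is a subset of $\min A$.
A condition $(t,B)$ extends $(s,A)$ if $s\subseteq t\subseteq s\cup A$
and $B\subseteq A$. Conditions with the same stem are compatible, so
$\M$ is c.c.c., and $|\M|=\aleph_1$. Therefore $\M$ preserves cardinals,
stationary subsets of $\omega_1$, and $GCH$.

Let $H\subseteq\M$ be generic over $V$, and let $r$ be the union of the
stems of its members. By density, $r$ is infinite and $r\setminus A$ is
finite for every $A\in U$. Moreover,
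\begin{equation}\label{gen}
(s,A)\in H\iff s\subseteq r\subseteq s\cup A,
\end{equation}
since a condition satisfying the right-hand side is compatible with all
members of $H$. We write $V[r]$ for $V[H]$. The next lemma is Mathias's
pure decision property \cite{Ma}; we include its proof.

\begin{lemma}\label{pure}
In $V$, let $k<\omega$ and let $\dot e$ be an $\M$-name for a natural
number below $k$. Then every finite $s\subseteq\omega$ is the stem of a
condition deciding $\dot e$.
\end{lemma}

\begin{proof}
Call $s$ \emph{bad} if it is not such a stem, and let $B_s$ be the set
of all $m$ above $s$ for which $s\cup\{m\}$ is bad.

If $s$ is bad, then $B_s\in U$. Otherwise there are $i<k$ and a set
$C\in U$ above $s$ such that for each $m\in C$ some condition
$(s\cup\{m\},A_m)$ forces $\dot e=i$. Let $A\subseteq C$ diagonalize
these $A_m$. By \eqref{gen}, a generic filter containing $(s,A)$ contains
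$(s\cup\{m\},A_m)$ for $m=\min(r\setminus s)$. So $(s,A)$ forces
$\dot e=i$, and $s$ is not bad.

Now suppose that $s$ is bad. Let $A\subseteq B_s$ diagonalize the sets
$\bigcap\{B_t:t\subseteq m+1,\ t\text{ bad}\}$ $(m<\omega)$. By
induction on its size, the stem of every extension of $(s,A)$ is bad.
Hence no extension of $(s,A)$ decides $\dot e$, a contradiction.
\end{proof}

\begin{proposition}\label{keep}
In $V[r]$ the ladder system $\bar\eta$ has $n!$-uniformization.
\end{proposition}

\begin{proof}
A \emph{table} is a function $T:\mathcal P(k)\to\omega$ with $k<\omega$,
and for such a table we put $T[r]=T(r\cap k)$. There are only countably
many tables.

Let $\langle c_\delta:\delta\in S\rangle\in V[r]$ be a coloring with
$c_\delta(n)<n!$. Choose a name for it such that $\dot c_\delta(n)<n!$
is always forced. Work in $V$ and fix $\delta$. For each $m$, finitely
many applications of Lemma~\ref{pure} give $A_m\in U$ such that
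$(s,A_m)$ is a condition deciding $\dot c_\delta(n)$ whenever
$s\subseteq m+1$ and $n\le m$. Let $A$ diagonalize the $A_m$. Given $n$,
put $m=\min(A\setminus n)$, and define a table $T_{\delta,n}$ on
$\mathcal P(m+1)$ by
\[
(s,A_m)\Vdash\dot c_\delta(n)=T_{\delta,n}(s).
\]
For almost all $n$ we have $r\setminus n\subseteq A$. For such $n$ we get
$r\setminus(m+1)\subseteq A_m$, so $(r\cap(m+1),A_m)\in H$ by
\eqref{gen}, and therefore $c_\delta(n)=T_{\delta,n}[r]$.

The family $\langle T_{\delta,n}:\delta\in S,\ n<\omega\rangle$ belongs
to $V$. By $\aleph_0$-uniformization in $V$ there are tables $T_\xi$
$(\xi<\omega_1)$ such that, for each $\delta$,
$T_{\eta_\delta(n)}=T_{\delta,n}$ for almost all $n$. Then
$f(\xi)=T_\xi[r]$ uniformizes the given coloring.
\end{proof}

\begin{proposition}\label{guess}
In $V[r]$ the ladder system $\bar\eta$ has finite guessing.
\end{proposition}

\begin{proof}
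Since $\M$ is c.c.c.\ of size $\aleph_1$ and $CH$ holds in $V$, there is
a list $\langle\tau_\alpha:\alpha<\omega_1\rangle\in V$ of names for
elements of $\Z^\omega$ such that every name for an element of
$\Z^\omega$ is forced to equal one of them. Fix in $V$ surjections
$\sigma_\delta:\omega\to\delta$ for $\delta\in S$. Let $r_0<r_1<\cdots$
enumerate $r$, and put
\[
\F_{\delta,n}=\{\tau_{\sigma_\delta(i)}[H]:i<r_{n+1}\}.
\]

Let $\langle h_\xi:\xi<\omega_1\rangle\in V[r]$ be a sequence in
$\Z^\omega$. A name for it yields a function $g:\omega_1\to\omega_1$ in
$V$ with $h_\xi=\tau_{g(\xi)}[H]$ for all $\xi$. As $S$ is stationary,
some $\delta\in S$ is closed under $g$. Let $i_n$ be least with
$\sigma_\delta(i_n)=g(\eta_\delta(n))$. The point is that the sequence
$\langle i_n:n<\omega\rangle$ lies in $V$. So some $A\in U$ diagonalizes
the cofinite sets $\{k:k>i_0,\dots,i_m\}$ $(m<\omega)$. For almost all
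$n$ both $r_n$ and $r_{n+1}$ lie in $A$, and then $r_{n+1}>i_n$ because
$r_n\ge n$. For these $n$,
\[
h_{\eta_\delta(n)}=\tau_{\sigma_\delta(i_n)}[H]\in\F_{\delta,n}.
\qedhere
\]
\end{proof}

The main theorem of \cite{ShSt} now follows.

\begin{theorem}\label{main}
If $ZFC$ is consistent, then there is a model of $ZFC+GCH$ with special
ladder systems $\bar\eta$ and $\bar\nu$ on a stationary and
co-stationary set such that $\bar\eta$ is simple,
$\rd(\bar\eta)=\rd(\bar\nu)$, the group $G_{\bar\eta}$ is a Whitehead
group and, for suitable coefficients, $G_{\bar\nu}$ is not.
\end{theorem}

\begin{proof}
In a model of $GCH$ choose $S$ and $\bar\eta$ as in Section~1. Pass to
the extension $V$ given by Theorem~\ref{shelah}, and then to $V[r]$.
There $GCH$ holds and $S$ is still stationary and co-stationary. The
group $G_{\bar\eta}$ is a Whitehead group by Proposition~\ref{keep} and
Lemma~\ref{yes}. By Proposition~\ref{guess} and Lemma~\ref{no}, some
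$G_{\bar b}$ is not. Take the corresponding $\bar\nu$ from
Example~\ref{ex}(2).
\end{proof}

\begin{corollary}
Relative to $ZFC$, it is consistent with $ZFC+GCH$ that some
$\aleph_1$-separable Whitehead group of cardinality $\aleph_1$ is
filtration-equivalent to an $\aleph_1$-separable group of cardinality
$\aleph_1$ which is not a Whitehead group.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{equiv} to the two groups of Theorem~\ref{main}.
\end{proof}

\end{document}
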